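\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\p{\partial}
\def\e{\epsilon}
\def\tr{\operatorname{tr}}
\def\osc{\operatorname*{osc}}
\def\Ric{\operatorname{Ric}}

\begin{document}

\title[Global convergence of the second Ricci flow]
{Global convergence of the second Ricci flow on nonpositively curved K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete K\"ahler-Einstein manifold with negative scalar curvature and nonpositive curvature operator, we show that the normalized second Ricci flow carries every uniformly equivalent Hermitian metric to the K\"ahler-Einstein metric. The convergence is exponential, at a rate that depends only on the dimension. In particular, every Hermitian metric on a compact quotient of a bounded symmetric domain flows to the symmetric one. The proof rests on an identity for the relative entropy of two solutions.
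\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n$. Streets and Tian \cite{ST} introduced the Hermitian curvature flows $\p_tg=-S+Q$, where $S$ is the second Ricci curvature of the Chern connection and $Q$ is quadratic in the torsion. One of their aims was a parabolic equation that deforms Hermitian metrics into K\"ahler ones. For their choice of $Q$, they proved that this happens for $C^\infty$-small perturbations of a compact K\"ahler-Einstein metric with $c_1<0$ or $c_1=0$.

We study the case $Q=0$, the second Ricci flow (see also \cite{LY}),
\begin{equation}\label{flow}
\p_tg=-S(g),\qquad g(0)=g_0,
\end{equation}
and its normalization
\begin{equation}\label{nflow}
\p_tg=-S(g)-g,\qquad g(0)=g_0.
\end{equation}
If $g(t)$ solves \eqref{flow}, then $e^{-t}g(e^t-1)$ solves \eqref{nflow}. Lee \cite{L1,L2} used \eqref{flow} to construct K\"ahler-Einstein metrics on compact and noncompact Hermitian manifolds of nonpositive bisectional curvature. In his argument the flow runs for a short time, and the Einstein metric then comes from a Monge-Amp\`ere equation. This leaves open whether the flow itself removes the torsion and finds the Einstein metric.

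Such global results are known for flows that reduce to an equation for a potential. These are the K\"ahler-Ricci flow \cite{Cao}, the Chern-Ricci flow \cite{TW}, along which $d\omega$ is constant, and the pluriclosed flow \cite{S1,LS,S2}, which requires $\p\bar\p\omega_0=0$. No such reduction is known for \eqref{flow}. Gallo and Vezzoni \cite{GV} showed that on a compact manifold it continues as long as the metric is bounded below and the torsion is bounded. We know of no earlier theorem in dimension $n\geq2$ that gives convergence of a Hermitian curvature flow to a negative K\"ahler-Einstein metric from arbitrary Hermitian data.

Our main result is such a theorem. Solutions are understood to be continuous for $t\geq0$ and smooth for $t>0$.

\begin{thm}\label{main}
Let $(M^n,h)$ be a complete K\"ahler manifold with $\Ric(h)=-h$ and nonpositive curvature operator. Let $g_0$ be any continuous Hermitian metric with $\Lambda^{-1}h\leq g_0\leq\Lambda h$ for some $\Lambda\geq1$. Then \eqref{nflow} has a solution on $M\times[0,\infty)$ that is uniformly equivalent to $h$ on bounded time intervals. Every such solution satisfies
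$$\sup_M|\nabla_h^k(g(t)-h)|_h\leq C(n,k,\Lambda)\,e^{-\delta t}\qquad(t\geq1,\ k\geq0),$$
where $\delta>0$ depends only on $n$.
\end{thm}

There is no smallness assumption, and no assumption on the torsion or curvature of $g_0$. The constants do not depend on $M$.

\begin{rem}\label{examples}
The hypothesis on $h$ holds in the following cases.
\begin{enumerate}
\item Bounded symmetric domains of any rank, and all their smooth quotients.
\item The compact K\"ahler-Einstein manifolds of Guenancia and Hamenst\"adt \cite{GH}. These exist in every dimension $n\geq2$, are not locally symmetric, and have very strongly negative curvature in the sense of Siu.
\item Complete K\"ahler surfaces with $\Ric(h)=-h$ and nonpositive sectional curvature (see Section 2).
\end{enumerate}
\end{rem}

On a compact manifold every Hermitian metric is allowed, and the next term of the asymptotics can be identified.

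\begin{thm}\label{compact}
Let $(M,h)$ be as in Theorem \ref{main}, with $M$ compact. For every smooth Hermitian metric $g_0$, the solution of \eqref{flow} exists for all time. As $t\to\infty$, the form $\omega_{g(t)}-t\,\omega_h$ converges in $C^\infty$ to an $h$-harmonic $(1,1)$-form. In particular $d\omega_{g(t)}\to0$ even without normalization.
\end{thm}

The static solutions are classified as a consequence.

\begin{cor}\label{static}
Let $(M,h)$ be as in Theorem \ref{main}.
\begin{enumerate}
\item The only solution of \eqref{nflow} on $M\times(-\infty,0]$ that is uniformly equivalent to $h$ is $h$ itself.
\item If $M$ is compact and a Hermitian metric $g$ satisfies $S(g)=fg$ for some function $f$, then $g$ is conformal to $h$.
\end{enumerate}
\end{cor}

For surfaces, (2) follows from the work of Gauduchon and Ivanov \cite{GI}. See \cite{ACS} for a discussion of this equation in higher dimensions.

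Long-time existence holds under a weaker curvature condition, which includes the nonpositive bisectional curvature considered in \cite{L1,L2}.

\begin{thm}\label{exist}
Let $(M,h)$ be a complete Hermitian manifold with bounded geometry and nonpositive real bisectional curvature. For every continuous Hermitian metric $g_0$ uniformly equivalent to $h$, the flow \eqref{flow} has a solution on $M\times[0,\infty)$ that is uniformly equivalent to $h$ on bounded time intervals.
\end{thm}

We do not prove convergence under this weaker condition. Proposition \ref{sharp} shows that the monotonicity behind Theorem \ref{main} holds exactly when the curvature operator is nonpositive.

The main new ingredient is Proposition \ref{entropy}. It combines the known evolution equations of $\tr_gh$ and $\log\det g$ so that all curvature terms form a single square, with no torsion error. The regularity theory in Section 4 adapts the Evans-Krylov argument to a matrix of subsolutions, an idea that Streets \cite{S1} used for the pluriclosed flow.

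Section 2 fixes notation, and Section 3 contains the evolution equations. In Section 4 we prove local estimates that use only two-sided bounds on the metric. Theorem \ref{exist} is proved in Section 5, Theorem \ref{main} in Section 6, and the remaining statements in Section 7.

\section{Chern connection}

In holomorphic coordinates, the Chern connection of $g$ has coefficients $\Gamma_{ij}^k=g^{k\bar l}\p_ig_{j\bar l}$, torsion $T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k$ and curvature
$$R_{i\bar jk\bar l}=-\p_i\p_{\bar j}g_{k\bar l}+g^{p\bar q}\,\p_ig_{k\bar q}\,\p_{\bar j}g_{p\bar l}.$$
The first and second Ricci curvatures are
$$\Ric_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}=-\p_i\p_{\bar j}\log\det g,\qquad S_{k\bar l}=g^{i\bar j}R_{i\bar jk\bar l}.$$
We write $\Delta=g^{i\bar j}\p_i\p_{\bar j}$ and $\Box=\p_t-\Delta$, always with respect to the evolving metric $g$. In coordinates, \eqref{flow} is the system
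\begin{equation}\label{system}
\Box g_{k\bar l}=-g^{i\bar j}g^{p\bar q}\,\p_ig_{k\bar q}\,\p_{\bar j}g_{p\bar l}.
\end{equation}
For Hermitian tensors $\xi^{i\bar j}$ and $\zeta^{i\bar j}$, put $R(\xi,\zeta)=R_{i\bar jk\bar l}\xi^{i\bar j}\zeta^{k\bar l}$.

\begin{defn}
A Hermitian metric has nonpositive curvature operator if $R(\xi,\xi)\leq0$ for every Hermitian $\xi$. It has nonpositive real bisectional curvature \cite{YZ} if this holds for every $\xi\geq0$.
\end{defn}

For a K\"ahler metric, the first condition says that the Riemannian curvature operator is nonpositive. This is classical for symmetric spaces of noncompact type. On a K\"ahler-Einstein surface the operator preserves $\mathbb R\omega$ and $\Lambda^-$, and it kills $\operatorname{Re}\Lambda^{2,0}$. If $\alpha\in\Lambda^-$ and $\beta\in\operatorname{Re}\Lambda^{2,0}$ have equal length, then $\alpha+\beta$ is decomposable. So nonpositive sectional curvature makes the operator nonpositive on $\Lambda^-$, which gives Remark \ref{examples}(3).

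Let $h$ be a second Hermitian metric. From now on $\nabla$ denotes the Chern connection of $h$, and
$$\Psi_{ij}^k=\Gamma(g)_{ij}^k-\Gamma(h)_{ij}^k=g^{k\bar l}\nabla_ig_{j\bar l},\qquad
|\Psi|^2=g^{i\bar j}g^{k\bar l}h_{p\bar q}\Psi_{ik}^p\overline{\Psi_{jl}^q}.$$
The two curvatures are related by
\begin{equation}\label{difference}
R^g_{i\bar jk}{}^l=R^h_{i\bar jk}{}^l-\nabla_{\bar j}\Psi_{ik}^l.
\end{equation}

\begin{lma}\label{parallel}
If $h$ is K\"ahler and $\Lambda^{-1}h\leq g\leq\Lambda h$, then
$$|S(g)-\Ric(h)|_h\leq C(n,\Lambda)\left(|\nabla^2g|_h+|\nabla g|_h^2\right).$$
\end{lma}

\begin{proof}
Tracing \eqref{difference} over $k$ and $l$ gives this bound for $\Ric(g)-\Ric(h)$. By the first Bianchi identity \cite[Lemma 2.2]{L2}, $S(g)-\Ric(g)$ is a sum of contractions of the Chern derivatives, with respect to $g$, of the torsion of $g$ and its conjugate. Since $h$ is K\"ahler, this torsion is $\Psi_{ij}^k-\Psi_{ji}^k$. The Chern connection of $g$ is $\nabla+\Psi$, so these terms obey the same bound.
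\end{proof}

Let $B_r\subset\mathbb C^n$ be the ball of radius $r$ about the origin, and let $g_e$ be the Euclidean metric.

\begin{defn}
A complete Hermitian metric $h$ has bounded geometry if for every $p\in M$ there is a local biholomorphism $F_p:B_1\to M$ with $F_p(0)=p$ such that $F_p^*h$ is equivalent to $g_e$ and is bounded in every $C^k(B_1)$, with constants independent of $p$.
\end{defn}

We call the maps $F_p$ charts, although they need not be injective.

\begin{lma}\label{charts}
A metric $h$ as in Theorem \ref{main} has bounded geometry, with constants depending only on $n$ and the order of differentiation.
\end{lma}

\begin{proof}
The symmetric form $R(\xi,\zeta)$ is nonpositive and has trace $\sum R_{i\bar jj\bar i}=-n$. Hence $|Rm|\leq C(n)$. Since $h$ is Einstein, Shi's estimates \cite{Shi} give $|\nabla^kRm|\leq C(n,k)$. A complete K\"ahler metric with such bounds has charts as above, with constants controlled by these bounds; see \cite[Proposition 1.2]{TY} and \cite[Theorem 9]{WY}.
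\end{proof}

We use the following form of the maximum principle.

\begin{lma}\label{max}
Let $g(t)$, $t\in[a,b]$, be Hermitian metrics uniformly equivalent to a metric of bounded geometry. Let $u$ be bounded and continuous on $M\times[a,b]$, and smooth with $\Box u\leq0$ for $t>a$. Then $\sup_Mu(\cdot,t)$ is nonincreasing.
\end{lma}

\begin{proof}
Choose $A$ so that $(g^{i\bar j})\leq AI$ in every chart. Fix $t_0$ and a chart $F_p$, and put $\psi=|z|^2+(n+1)A(t-t_0)$. For $t\geq t_0$ we have $\Box\psi^2\geq2A\psi-2A|z|^2\geq0$. The maximum principle on $B_{1/2}$ gives
$$u\leq\sup_Mu(\cdot,t_0)+32\|u\|_\infty\psi^2.$$
Evaluating at $z=0$, we get $\sup u(\cdot,t_0+s)\leq\sup u(\cdot,t_0)+Cs^2$, with $C$ independent of $t_0$ and $s$. Now sum over a partition of a time interval and let the mesh tend to zero.
\end{proof}

\section{Evolution equations for the second Ricci flow}

The following two formulas are known; see \cite[Lemma 3.2]{L2} and \cite[Section 3]{GV}.

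\begin{lma}\label{basic}
If $g(t)$ solves \eqref{flow} and $h$ is a fixed Hermitian metric, then
$$\Box\tr_gh=-|\Psi|^2+R^h(g^{-1},g^{-1}),\qquad
\Box\log\frac{\det g}{\det h}=-R^h(g^{-1},h^{-1}).$$
\end{lma}

\begin{proof}
The function $\tr_gh$ is the squared norm of the identity, viewed as a holomorphic section of $(T^*M,g)\otimes(TM,h)$. The Bochner formula gives
$$\Delta\tr_gh=|\Psi|^2+\langle S(g),h\rangle_g-R^h(g^{-1},g^{-1}),$$
while $\p_t\tr_gh=\langle S(g),h\rangle_g$. For the second formula, we have
$$\p_t\log\det g=-\tr_gS(g)=-\tr_g\Ric(g)=\Delta\log\det g$$
and $\Delta\log\det h=-R^h(g^{-1},h^{-1})$.
\end{proof}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $g$ with respect to $h$. We define
\begin{equation}\label{Phi}
\Phi(g,h)=\tr_gh+\log\frac{\det g}{\det h}-n=\sum_{i=1}^n\left(\frac1{\lambda_i}+\log\lambda_i-1\right).
\end{equation}
This is the relative entropy of two centered complex Gaussian measures with covariances $h$ and $g$. The function $\lambda^{-1}+\log\lambda-1$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$. It tends to infinity at both ends and has a nondegenerate zero minimum at $1$. Therefore
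\begin{equation}\label{coercive}
\Phi\leq L\quad\Longrightarrow\quad C_L^{-1}h\leq g\leq C_Lh\quad\text{and}\quad|g-h|_h^2\leq C_L\Phi.
\end{equation}

\begin{prop}\label{entropy}
Suppose that $g(t)$ and $h(t)$ both solve \eqref{flow}, or both solve \eqref{nflow}. Then
\begin{equation}\label{identity}
\Box\,\Phi(g,h)=-|\Psi|^2+R^h(g^{-1}-h^{-1},\,g^{-1}-h^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Consider \eqref{flow}. With $h$ frozen, Lemma \ref{basic} gives
$$-|\Psi|^2+R^h(g^{-1},g^{-1}-h^{-1}).$$
The motion of $h$ adds
$$(g^{k\bar l}-h^{k\bar l})\,\p_th_{k\bar l}=-R^h(h^{-1},g^{-1}-h^{-1}).$$
The sum is \eqref{identity}. The extra terms in \eqref{nflow} contribute nothing, because $\Phi(cg,ch)=\Phi(g,h)$ for $c>0$.
\end{proof}

A K\"ahler metric with $\Ric(h)=-h$ is a stationary solution of \eqref{nflow}. Lemmas \ref{charts} and \ref{max} now give the following.

\begin{cor}\label{monotone}
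Let $h$ be as in Theorem \ref{main}. Let $g(t)$ solve \eqref{nflow} and be uniformly equivalent to $h$ on compact time intervals. Then $\Box\Phi(g,h)\leq-|\Psi|^2$, and
$$m(t)=\sup_M\Phi(g(t),h)$$
is nonincreasing.
\end{cor}

The curvature hypothesis is also necessary for this monotonicity.

\begin{prop}\label{sharp}
Let $(M,h)$ be compact K\"ahler with $\Ric(h)=-h$. If $m(t)$ is nonincreasing along every smooth solution of \eqref{nflow}, then $h$ has nonpositive curvature operator.
\end{prop}

\begin{proof}
Suppose $R^h(\xi,\xi)>0$ at a point $p$. Choose a local unitary frame whose covariant derivative vanishes at $p$, and extend $\xi$ with constant components. Let $0\leq\chi\leq1$ be a cutoff function supported in the domain of the frame and equal to $1$ near $p$. For small $\e>0$ define $g_0^{-1}=h^{-1}+\e\chi\xi$. By \eqref{Phi}, $\Phi(g_0,h)$ equals its maximum on a neighborhood of $p$. Also $\Psi(p)=0$. So \eqref{identity} gives $\p_t\Phi(p,0)=\e^2R^h(\xi,\xi)>0$, a contradiction.
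\end{proof}

\section{A priori estimates}

The local estimate in \cite[Proposition 4.1]{L2} requires the evolving metric to stay within a factor $1+\e_n$ of a fixed metric. The estimate in \cite{GV} requires a torsion bound. We need an estimate with neither assumption. Write $Q_r=B_r\times(-r^2,0]$.

\begin{prop}\label{regularity}
Let $0<r\leq1$. Suppose $g$ is a smooth solution of \eqref{flow} or \eqref{nflow} on $Q_r$ with $\Lambda^{-1}g_e\leq g\leq\Lambda g_e$. Then $\|g\|_{C^k(Q_{r/2})}\leq C(n,k,\Lambda,r)$ for every $k$.
\end{prop}

By the change of variables relating the two flows, it suffices to treat \eqref{system}. This system and the bounds on $g$ are preserved when the matrix $g(z,t)$ is replaced by $g(\rho z,\rho^2t)$. In this section constants depend only on $n$ and $\Lambda$.

We use the weak Harnack inequality of Krylov and Safonov \cite[Chapter VII]{Lie}. It gives $p,C>0$ such that every $v\geq0$ with $\Box v\geq0$ on $Q_r$ satisfies
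\begin{equation}\label{harnack}
\left(\frac1{|Q_r^-|}\int_{Q_r^-}v^p\right)^{1/p}\leq C\inf_{Q_{r/4}}v,\qquad Q_r^-=B_{r/4}\times(-r^2/2,-r^2/4).
\end{equation}

\begin{lma}\label{holder}
There is $\alpha>0$ with the following property. If $g$ solves \eqref{system} on $Q_R$ and $\Lambda^{-1}g_e\leq g\leq\Lambda g_e$, then $\osc_{Q_r}g\leq C(r/R)^\alpha$ for $r\leq R$.
\end{lma}

\begin{proof}
Let $\sigma=(g^{i\bar j})$. Put $C_0=1+\Lambda(1+n\Lambda)$ and $\e=1/(8C_0)$. Fix an $\e$-net $\zeta^1,\dots,\zeta^N$ of the unit sphere of $\mathbb C^n$, and define
$$w_0=-\log\det\sigma,\qquad w_a=g^{i\bar j}\zeta^a_i\overline{\zeta^a_j}\quad(1\leq a\leq N).$$
Apply Lemma \ref{basic} to constant metrics $h$, and let them tend to the rank one forms $\zeta^a\otimes\overline{\zeta^a}$. This shows that $\Box w_a\leq0$ for $0\leq a\leq N$. Set
$$O(r)=\sum_{a=0}^N\osc_{Q_r}w_a,\qquad D=\sup_{x,x'\in Q_r}\|\sigma(x)-\sigma(x')\|,$$
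where $\|\cdot\|$ is the operator norm. A Hermitian form $H$ changes by at most $2\e\|H\|$ between unit vectors at distance at most $\e$. It follows that
\begin{equation}\label{compare}
D/2\leq O(r)\leq(N+n\Lambda)D.
\end{equation}

Let $E=O(r)-O(r/4)$. The functions $v_a=\sup_{Q_r}w_a-w_a$ are nonnegative supersolutions, and $\inf_{Q_{r/4}}v_a\leq E$. By \eqref{harnack}, the average of $\sum_av_a^p$ over $Q_r^-$ is at most $CE^p$. Hence there is a single point $y\in Q_r$ such that
$$w_a(x)-w_a(y)\leq C_1E\qquad\text{for all }x\in Q_r\text{ and }0\leq a\leq N.$$
Put $\kappa=C_1E+2\e D$ and fix $x\in Q_r$. The inequalities with $a\geq1$ show that
$$P=\sigma(y)-\sigma(x)+\kappa I\geq0.$$
The inequality with $a=0$ and the convexity of $-\log\det$ give
$$\tr\left(\sigma(y)^{-1}(\sigma(y)-\sigma(x))\right)\leq w_0(x)-w_0(y)\leq\kappa.$$
Thus $\|P\|\leq\Lambda\tr(\sigma(y)^{-1}P)\leq\Lambda(1+n\Lambda)\kappa$, and so $\|\sigma(y)-\sigma(x)\|\leq C_0\kappa$. Since $x$ is arbitrary,
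$$D\leq2C_0\kappa=2C_0C_1E+D/2.$$
Together with \eqref{compare}, this gives $O(r)\leq C(O(r)-O(r/4))$. So $O(r/4)\leq(1-C^{-1})O(r)$, and iteration proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regularity}]
By scaling we may take $r=1$. We first bound the spatial gradient $\p g$. For $x\in Q_{3/4}$, let $d(x)$ be the largest $d$ with $x+Q_d\subset Q_{3/4}$, and let
$$A=\sup_{Q_{3/4}}d\,|\p g|<\infty.$$
Suppose $A\geq16$, and choose $x_0$ with $d(x_0)|\p g(x_0)|\geq A/2$. On $x_0+Q_{d(x_0)/2}$ we have $d\geq d(x_0)/2$, and hence $|\p g|\leq4|\p g(x_0)|$.

Rescale about $x_0$ by the factor $\rho=|\p g(x_0)|^{-1}$. We obtain a solution $\tilde g$ of \eqref{system} on $Q_{A/4}$ with $|\p\tilde g|\leq4$ and $|\p\tilde g(0,0)|=1$. On $Q_2$ the right side of \eqref{system} is bounded, and the coefficients are uniformly H\"older continuous by Lemma \ref{holder}. The interior $L^p$ estimate, applied to each entry of $\tilde g$, and the Sobolev embedding give a uniform H\"older bound for $\p\tilde g$ on $Q_1$. Since $|\p\tilde g(0,0)|=1$, it follows that $\osc_{Q_1}\tilde g\geq c>0$. On the other hand, Lemma \ref{holder} gives $\osc_{Q_1}\tilde g\leq CA^{-\alpha}$. Therefore $A\leq C$.

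Now that $\p g$ is bounded in the interior, the same $L^p$ estimate bounds it in a H\"older norm. Schauder estimates for \eqref{system} then bound all higher derivatives.
\end{proof}

\section{Long-time existence}

We use the following short-time existence theorem. If $g_0$ has bounded geometry, then \eqref{flow} has a smooth solution on some $M\times[0,\tau]$ that is uniformly equivalent to $g_0$. This is \cite[Theorem 5.1]{L2}. On a compact manifold the smooth solution exists and is unique because \eqref{system} is strictly parabolic \cite{ST}.

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1: bounds on the metric.} Let $g(t)$ be a solution that is uniformly equivalent to $h$ on compact time intervals, with $\Lambda^{-1}h\leq g(0)\leq\Lambda h$. By Lemma \ref{basic}, $\Box\tr_gh\leq0$. Lemma \ref{max} gives $\tr_gh\leq n\Lambda$. Since $R^h$ is bounded, we then have $\Box\log(\det g/\det h)\leq C$. Applying Lemma \ref{max} again, we obtain
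\begin{equation}\label{C0}
(n\Lambda)^{-1}h\leq g(t)\leq Ce^{Ct}h,\qquad C=C(h,\Lambda).
\end{equation}

\emph{Step 2: smooth initial data.} Suppose $g_0$ is smooth and equals $h$ outside a compact set. Then it has bounded geometry. Take a smooth solution on $[0,T)$ that cannot be extended within the class of Step 1. If $T<\infty$, then \eqref{C0} and Proposition \ref{regularity} bound all derivatives of $g$ for $t\in[T/2,T)$, uniformly in slightly shrunken charts of $h$. So $g(t)$ extends smoothly to $t=T$, and $g(T)$ has bounded geometry. Restarting the flow at $T$ extends the solution, a contradiction. Hence $T=\infty$.

\emph{Step 3: continuous initial data.} Choose metrics $g_{0,j}$ as in Step 2 that converge locally uniformly to $g_0$ and are equivalent to $h$ uniformly in $j$. By \eqref{C0} and Proposition \ref{regularity}, a subsequence of the solutions $g_j$ converges in $C^\infty_{loc}(M\times(0,\infty))$ to a solution $g$ that satisfies a bound of the form \eqref{C0}.

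It remains to check the initial condition. In a chart centered at $p$, let $a$ be the constant metric $g_0(0)$. It is a flat solution of \eqref{flow}, so $\Box\Phi(g_j,a)\leq0$ by Proposition \ref{entropy}. Given $\e>0$, choose $r$ so that $\Phi(g_{0,j},a)\leq\e$ on $B_r$ for all large $j$. The maximum principle and \eqref{C0} give
$$\Phi(g_j,a)\leq\e+Cr^{-2}(|z|^2+Ct)\quad\text{on }B_r\times[0,1].$$
Let $j\to\infty$. By \eqref{coercive}, $g(z,t)\to a$ as $(z,t)\to(0,0)$.
\end{proof}

\section{Convergence to the K\"ahler-Einstein metric}

The curvature term in \eqref{identity} does not by itself make $\Phi$ decay, since the curvature operator of a higher rank symmetric space has a large kernel. We obtain decay from the term $|\Psi|^2$ instead.

\begin{prop}\label{contract}
For every $n$ and $L>0$ there is $\theta(n,L)\in(0,1)$ with the following property. Let $(M^n,h)$ be as in Theorem \ref{main}. Let $g$ solve \eqref{nflow} on $M\times[0,1]$ and be uniformly equivalent to $h$. If $m(0)\leq L$, then $m(1)\leq\theta\,m(0)$.
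\end{prop}

\begin{proof}
If $m(0)=0$, this follows from Corollary \ref{monotone}. Suppose the proposition fails. Then there are $(M_j,h_j,g_j)$ and $p_j\in M_j$ such that
$$\e_j^2:=m_j(0)\in(0,L],\qquad\Phi(g_j,h_j)(p_j,1)\geq(1-1/j)\,\e_j^2.$$
By Corollary \ref{monotone}, $\Phi(g_j,h_j)\leq\e_j^2$ on $M_j\times[0,1]$.

Pull everything back to $U=B_1\times(0,1]$ by charts centered at $p_j$. By Lemma \ref{charts}, \eqref{coercive} and Proposition \ref{regularity}, after passing to a subsequence we have
$$\e_j\to\e\geq0,\qquad h_j\to h_\infty,\qquad g_j\to g_\infty,$$
where the metrics converge smoothly on compact subsets of $U$. Put
$$u_j=\frac{g_j-h_j}{\e_j},\qquad\varphi_j=\frac{\Phi(g_j,h_j)}{\e_j^2}.$$
The tensors $u_j$ are uniformly bounded by \eqref{coercive}. Both $g_j$ and $h_j$ solve \eqref{nflow}. Subtracting the two equations in coordinates gives a linear system
\begin{equation}\label{linear}
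\p_tu_j=g_j^{k\bar l}\p_k\p_{\bar l}u_j+b_j*\p u_j+c_j*u_j.
\end{equation}
Its coefficients are smooth functions of $g_j,\p g_j,h_j,\p h_j,\p^2h_j$, so they are locally bounded in every $C^k$. By Schauder estimates we may assume that $u_j\to u$ smoothly on compact subsets of $U$. By Taylor's formula, $\varphi_j$ converges smoothly to
\begin{equation}\label{limitphi}
\varphi=\begin{cases}\e^{-2}\,\Phi(h_\infty+\e u,h_\infty)&\text{if }\e>0,\\[2pt]\frac12|u|_{h_\infty}^2&\text{if }\e=0.\end{cases}
\end{equation}

We have $|\Psi_j|^2\geq c|\nabla g_j|^2=c\,\e_j^2|\nabla u_j|^2$ with $c=c(n,L)>0$. So Corollary \ref{monotone} gives, in the limit,
$$(\p_t-\Delta_{g_\infty})\varphi\leq-c|\nabla u|^2,\qquad\varphi\leq1,\qquad\varphi(0,1)=1.$$
By the strong maximum principle, $\varphi\equiv1$ on $U$. Hence $\nabla u\equiv0$ on $U$.

Since $\Ric(h_j)=-h_j$, Lemma \ref{parallel} shows that
$$|\p_tu_j+u_j|=\e_j^{-1}|S(g_j)-\Ric(h_j)|\leq C\left(|\nabla^2u_j|+\e_j|\nabla u_j|^2\right).$$
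The right side tends to zero. Thus $\p_tu=-u$, that is, $u(\cdot,t)=e^{1-t}u(\cdot,1)$. Also $u(0,1)\neq0$, because $\varphi(0,1)=1$. By \eqref{Phi} and \eqref{limitphi}, $\varphi(0,t)$ is then strictly decreasing in $t$. This contradicts $\varphi\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A solution exists by Lemma \ref{charts} and Theorem \ref{exist}. Let $g(t)$ be any solution as in the statement. Then $m(0)\leq L(n,\Lambda)$, and $m$ is nonincreasing.

Applying Proposition \ref{contract} on successive unit intervals, we find that $m(t)\leq1$ after a time depending only on $n$ and $\Lambda$. From then on $m(t+1)\leq\theta(n,1)m(t)$. With $\delta=-\frac12\log\theta(n,1)$, \eqref{coercive} gives
$$\sup_M|g(t)-h|_h\leq C(n,\Lambda)e^{-\delta t}.$$
In every chart, $g-h$ solves a linear system of the form \eqref{linear}. By Lemma \ref{charts} and Proposition \ref{regularity}, its coefficients are bounded in $C^k$ on $B_{1/2}\times[1/2,\infty)$ by $C(n,k,\Lambda)$. Interior Schauder estimates give the same decay for all derivatives of $g-h$.
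\end{proof}

\section{Asymptotics and static solutions}

\begin{proof}[Proof of Theorem \ref{compact}]
The smooth solution exists for all time by Step 2 of Section 5. Let $g(t)=h+u(t)$ be the corresponding solution of \eqref{nflow}. By \eqref{difference},
$$-S(g)_{k\bar l}=g^{i\bar j}\nabla_{\bar j}\nabla_ig_{k\bar l}-g^{i\bar j}g^{p\bar q}\nabla_ig_{k\bar q}\nabla_{\bar j}g_{p\bar l}-g^{i\bar j}R^h_{i\bar jk}{}^pg_{p\bar l}.$$
In an $h$-unitary frame, the linearization of the right side at $h$ is
$$\nabla_{\bar i}\nabla_iu_{k\bar l}+R^h_{i\bar jk\bar l}u_{j\bar i}+u_{k\bar l}.$$
By the Weitzenb\"ock formula and $\Ric(h)=-h$, this equals $-(\Delta_{\bar\p}u)_{k\bar l}$, where $\Delta_{\bar\p}\geq0$ is the Hodge Laplacian of $h$ on $(1,1)$-forms. Hence $v=e^tu$ satisfies, for $t\geq1$,
\begin{equation}\label{hodge}
\p_tv=-\Delta_{\bar\p}v+e^tN(u),\qquad\|N(u)\|_{C^k}\leq C_k\|u\|_{C^{k+2}}^2.
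\end{equation}

Suppose $u=O(e^{-at})$ in every $C^k$, where $a>0$ and $a\neq1/2$. The semigroup $e^{-t\Delta_{\bar\p}}$ is uniformly bounded on every Sobolev space. So Duhamel's formula gives $u=O(e^{-\min(2a,1)t})$ in every $C^k$. By Theorem \ref{main} we may start from a small irrational $a$, and after finitely many steps we reach $a=1$.

The last term of \eqref{hodge} is then $O(e^{-t})$. It follows that the harmonic part of $v$ converges to some $v_\infty$. The orthogonal part tends to zero in every $C^k$, because $\Delta_{\bar\p}$ has a spectral gap. At time $s=e^t-1$, the solution of \eqref{flow} equals $(1+s)h+v(t)$. After subtracting $sh$, it converges to the harmonic form $h+v_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{static}]
(1) There is $L$ with $m(t)\leq L$ for all $t\leq0$. Proposition \ref{contract} gives $m(t)\leq\theta(n,L)^kL$ for every $k$. So $m\equiv0$ and $g=h$.

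(2) For a smooth function $w$ we have
$$S(e^wg)=S(g)-(\Delta_gw)\,g.$$
The hypothesis is therefore conformally invariant, and we may assume $\det g=\det h$. Then
$$nf=\tr_g\Ric(g)=-\tr_gh<0.$$
The equation $\Delta_gw=e^w+f$ has the constant subsolution $\log\min(-f)$ and the constant supersolution $\log\max(-f)$, so it has a smooth solution. For this $w$ we get $S(e^wg)=-e^wg$. Thus $e^wg$ is a stationary solution of \eqref{nflow}, and (1) gives $e^wg=h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} D. Angella, S. Calamai and C. Spotti, \emph{Remarks on Chern-Einstein Hermitian metrics}, Math. Z. 295 (2020).

\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).

\bibitem{GV} M. Gallo and L. Vezzoni, \emph{On the Calabi estimate of geometric flows of Hermitian metrics}, arXiv:2604.18195.

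\bibitem{GI} P. Gauduchon and S. Ivanov, \emph{Einstein-Hermitian surfaces and Hermitian Einstein-Weyl structures in dimension 4}, Math. Z. 226 (1997).

\bibitem{GH} H. Guenancia and U. Hamenst\"adt, \emph{K\"ahler-Einstein metrics of negative curvature}, arXiv:2503.02838.

\bibitem{L1} M.-C. Lee, \emph{Hermitian manifolds with quasi-negative curvature}, Math. Ann. 380 (2021).

\bibitem{L2} M.-C. Lee, \emph{Second Ricci flow on noncompact Hermitian manifolds}, arXiv preprint, December 2018.

\bibitem{LS} M.-C. Lee and J. Streets, \emph{Complex manifolds with negative curvature operator}, Int. Math. Res. Not. (2021); arXiv:1903.12645.

\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LY} K. Liu and X. Yang, \emph{Geometry of Hermitian manifolds}, Internat. J. Math. 23 (2012).

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

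\bibitem{S1} J. Streets, \emph{Pluriclosed flow, Born-Infeld geometry, and rigidity results for generalized K\"ahler manifolds}, Comm. Partial Differential Equations 41 (2016).

\bibitem{S2} J. Streets, \emph{Pluriclosed flow on K\"ahler manifolds}, arXiv:2611.11614.

\bibitem{ST} J. Streets and G. Tian, \emph{Hermitian curvature flow}, J. Eur. Math. Soc. 13 (2011).

\bibitem{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990).

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian metric by its Chern-Ricci form}, J. Differential Geom. 99 (2015).

\bibitem{WY} D. Wu and S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020).

\bibitem{YZ} X. Yang and F. Zheng, \emph{On real bisectional curvature for Hermitian manifolds}, Trans. Amer. Math. Soc. 371 (2019).

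\end{thebibliography}

\end{document}
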